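\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title[Normal distribution without an error term]{Multivariate normal distribution from equidistribution without an error term}
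\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05; 60F05, 11N36}

\begin{document}

\begin{abstract}
El-Baz, Loughran and Sofos proved a multivariate Erd\H os--Kac law for integral points on varieties, assuming equidistribution in residue classes with a power saving. We obtain the same law from an asymptotic formula with no rate of convergence, which may moreover contain arbitrary lower order terms in $1/\log B$. It is needed only for moduli up to $B^{C/\sqrt{\log\log B}}$, for each fixed $C$, and in the generality of our theorem this range is optimal. We apply the result to toric varieties, proving their conjecture on a cubic surface, and to compactifications of vector groups. We also construct a smooth affine variety whose integral points are equidistributed but violate the Erd\H os--Kac law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

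\section{Introduction}

\subsection{Erd\H os--Kac}
Write $\omega(m)$ for the number of distinct primes dividing $m$, and put
\[L=\log\log B\]
throughout. Erd\H os and Kac \cite{EK} proved that $(\omega(m)-L)/\sqrt L$ is asymptotically a standard normal variable when $m$ is drawn uniformly from $[1,B]$. El-Baz, Loughran and Sofos \cite{ELS} found a multivariate version for the coordinates of points on a variety. Their hypothesis typically fails once the number of points of height at most $B$ involves a power of $\log B$, and they closed their paper with a conjecture about one such case \cite[\S4.4]{ELS}. That conjecture is a special case of what we prove.

\begin{theorem}\label{thm:cubic}
Choose $\mathbf x\in\Z^4$ uniformly among the primitive solutions of $x_1x_2x_3=x_0^3\ne0$ with $\max_i|x_i|\le B$. As $B\to\infty$, the vector
\[\left(\frac{\omega(x_0)-9L}{\sqrt{9L}},\frac{\omega(x_1)-5L}{\sqrt{5L}},\frac{\omega(x_2)-5L}{\sqrt{5L}},\frac{\omega(x_3)-5L}{\sqrt{5L}}\right)\]
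converges in distribution to the central normal distribution with covariance matrix
\[\begin{pmatrix}1&\sqrt5/3&\sqrt5/3&\sqrt5/3\\ \sqrt5/3&1&2/5&2/5\\ \sqrt5/3&2/5&1&2/5\\ \sqrt5/3&2/5&2/5&1\end{pmatrix}.\]
\end{theorem}

Our main aim is to determine how much equidistribution a law of this kind requires.

\subsection{Compactifications of groups}
Let $X$ be a quasi-projective variety over $\Q$ with a model $\cX$ over $\Z$. For a divisor $D\subset X$ with closure $\cD\subset\cX$, and $x\in\cX(\Z)\setminus\cD(\Z)$, set
\[\omega_{\cD}(x)=\#\{p: x\bmod p\in\cD(\F_p)\}.\]
Given non-zero reduced divisors $D_1,\dots,D_n$, let $c_{i,j}$ count the irreducible components shared by $D_i$ and $D_j$. We say that a family of finite sets $\Omega_B\subset\cX(\Z)$ \emph{obeys the Erd\H os--Kac law} if the following holds for every such choice of divisors. As $B\to\infty$, a uniformly chosen $x\in\Omega_B$ avoids all the $D_i$ with probability tending to $1$, and
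\[\left(\frac{\omega_{\cD_i}(x)-c_{i,i}L}{\sqrt{c_{i,i}L}}\right)_{1\le i\le n}\]
converges in distribution to the central normal distribution with covariance matrix $(c_{i,j}/\sqrt{c_{i,i}c_{j,j}})$.

\begin{theorem}\label{thm:groups}
Let $X$ be a smooth projective equivariant compactification of an algebraic group $G$ over $\Q$. Assume that either
\begin{enumerate}
\item $G$ is a torus, not necessarily split; or
\item $G$ is a vector group and $X\setminus G$ has strict normal crossings.
\end{enumerate}
Let $H$ be the height attached to a smooth adelic metric on the anticanonical bundle. Then the sets $\{x\in G(\Q):H(x)\le B\}$ obey the Erd\H os--Kac law.
\end{theorem}

The divisors here are arbitrary, and need not be invariant under $G$.

\subsection{A general criterion}
Fix an embedding $X\subset\mathbb P^d_\Q$, with naive height $H$. In what follows $A$ is a fixed number and $Q$ denotes a square-free integer with no prime factor $p\le A$. For $\Upsilon\subset\cX(\Z/Q\Z)$ put $\mu(\Upsilon)=\#\Upsilon/\#\cX(\Z/Q\Z)$. The main theorem of \cite{ELS}, Theorem 1.8 there, says that the sets $\Omega_B=\{x\in\cX(\Z):H(x)\le B\}$ obey the Erd\H os--Kac law provided that
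\begin{equation}\label{eq:ELS}
\frac{\#\{x\in\Omega_B:x\bmod Q\in\Upsilon\}}{\#\Omega_B}=\mu(\Upsilon)+O(Q^MB^{-\eta})
\end{equation}
for some $M,\eta>0$.

In Theorem \ref{thm:cubic} the conic $x_1=x_0$ contains a proportion $\gg(\log B)^{-6}$ of the points, so \eqref{eq:ELS} is false for primes $Q$ of size $(\log B)^7$. Huang \cite{Hua} has given an effective equidistribution theorem for split toric varieties, but an error term which saves a power of $\log B$ and loses a power of $Q$ sees far too few primes for our purpose. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $c>0$ and an integer $r\ge0$. For each large $B$ let $\Omega_B$ be a set of points $x\in\cX(\Z)$ with $H(x)\le B^c$. Suppose that there are a positive function $M(B)$ and real numbers $a_j(\xi)$, independent of $B$, such that for every fixed $C>0$
\begin{equation}\label{eq:hyp}
\#\{x\in\Omega_B:x\equiv\xi\bmod Q\}=\frac{M(B)}{\#\cX(\Z/Q\Z)}\Bigg(1+\sum_{j=1}^r\frac{a_j(\xi)}{(\log B)^j}+o(1)\Bigg)
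\end{equation}
as $B\to\infty$, uniformly for $Q\le B^{C/\sqrt L}$ and $\xi\in\cX(\Z/Q\Z)$. Then the sets $\Omega_B$ obey the Erd\H os--Kac law.
\end{theorem}

The case $r=0$ already contains the theorem of \cite{ELS}, because $\#\cX(\Z/Q\Z)\le Q^{O(1)}$. The term $o(1)$ may decay arbitrarily slowly. Nothing is assumed about the size of the $a_j(\xi)$, so the lower order terms are allowed to exceed the main term.

In \cite[\S4.4]{ELS} it is asked whether an asymptotic formula involving a polynomial in $\log B$ can yield an Erd\H os--Kac law, and the control of its lower coefficients is named as the obstacle. No such control is needed.

\begin{corollary}\label{cor:manin}
Theorem \ref{thm:main} remains true if \eqref{eq:hyp} is replaced by
\[\#\{x\in\Omega_B:x\equiv\xi\bmod Q\}=B^aP_\xi(\log B)+O(Q^MB^{a-\eta}),\]
where $a,M,\eta,c_0>0$ are fixed and each $P_\xi$ is a polynomial of degree $r$ with leading coefficient $c_0/\#\cX(\Z/Q\Z)$.
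\end{corollary}

To see this, take $M(B)=c_0B^a(\log B)^r$. Next, neither the range nor the accuracy in \eqref{eq:hyp} can be relaxed, even for $X=\A^1$ and $r=0$.

\begin{theorem}\label{thm:sharp}
Let $C,\eps>0$. Each of the following properties is satisfied, for all large $B$, by some $\Omega\subset\N$ for which the sets $\Omega_B=\Omega\cap[1,B]$ do not obey the Erd\H os--Kac law.
\begin{enumerate}
\item Every class to every modulus $Q\le B^{C/\sqrt L}$ contains a proportion $1/Q+O(B^{-1/6})$ of $\Omega_B$.
\item Every class to every odd modulus $Q\le B^{1/2}$ contains a proportion of $\Omega_B$ between $(1-\eps)/Q$ and $(1+\eps)/Q$.
\end{enumerate}
\end{theorem}

One might still hope that, for the set of \emph{all} integral points on a variety, equidistribution to each fixed modulus is enough. This is also false.

\begin{theorem}\label{thm:pell}
There is a closed subscheme $\cX\subset\A^{61}_\Z$, whose generic fibre $X$ is a smooth variety, such that $\Omega_B=\{x\in\cX(\Z):H(x)\le B\}$ has the following properties.
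\begin{enumerate}
\item We have $\#\Omega_B\asymp B(\log B)^{3/2}$.
\item For some $A$ and every fixed $Q$, the sets $\Omega_B$ become equidistributed in $\cX(\Z/Q\Z)$.
\item There is a geometrically integral divisor $D\subset X$ such that $\omega_\cD(x)/\log\log B$ tends to $1/2$ in probability on $\Omega_B$.
\end{enumerate}
\end{theorem}

The Erd\H os--Kac law would give $1$ in place of $1/2$. So some uniformity in $Q$ is indispensable for full sets of integral points as well. We do not determine the least range of $Q$ that suffices for those sets.

\begin{remark}
The general Erd\H os--Kac criteria known to us, such as \cite{GS,ELS,DKL} and the variant of \cite{ELS} in \cite{LLS}, compute centred moments. These involve cancellation, and so call for quantitative error terms. The closest work on lower order terms is that of Miller \cite{Mil}, who proves a univariate law by means of cumulants when the relevant Dirichlet series is a finite sum of Euler products. He uses this structure to control the lower coefficients. He also allows limiting densities that are not multiplicative, which we do not.
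\end{remark}

\subsection{Outline of the paper}
In \S\ref{sec:EK} we prove a criterion for integer sequences. We compute the Laplace transform only at positive arguments, where it is a divisor sum with non-negative terms, so that relative errors can simply be added up. The part of this sum beyond $B^{C/\sqrt L}$ is a proportion $O(1/C)$ of the whole for each individual integer, and this is the source of our range. In \S\ref{sec:points} we remove the lower order terms by comparing several values of $B$, and deduce Theorem \ref{thm:main}. The other theorems are proved in \S\ref{sec:examples}.

\subsection{Notation and conventions}
Varieties are geometrically integral and of positive dimension. Models are separated and of finite type over $\Z$. We enlarge $A$ whenever convenient, since this preserves \eqref{eq:hyp} and finitely many primes contribute $O(1)$ to $\omega_\cD$. A function $g$ of $\bd\in\N^n$ is \emph{multiplicative} if $g(1,\dots,1)=1$ and $g(d_1e_1,\dots,d_ne_n)=g(\bd)g(\mathbf e)$ whenever $d_1\cdots d_n$ is coprime to $e_1\cdots e_n$.

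\section{An Erd\H os--Kac theorem without an error term}\label{sec:EK}

\subsection{Statement of the theorem}
For each real $B\ge B_0\ge16$ let $\PP_B$ be a measure on a finite set, with integral $\E_B$, and assume that the total masses are bounded. Let $m_1,\dots,m_n$ be functions on this set with values in $\N\cap[1,B^c]$, where $c$ is fixed. The vectors $\bd\in\N^n$ in this section have square-free entries. We put $|\bd|=d_1\cdots d_n$, and write $\bd\mid\bm$ if $d_i\mid m_i$ for all $i$.

Let $g\ge0$ be multiplicative. For $S\subset\{1,\dots,n\}$ let $g_S(p)$ be its value at the vector with entries $p$ on $S$ and $1$ elsewhere. We assume that
\begin{equation}\label{eq:g}
g_S(p)\ll\frac1p\quad(S\ne\varnothing),\qquad \sum_{p\le T}g_{\{i,j\}}(p)=c_{i,j}\log\log T+O(1)\quad(1\le i,j\le n).
\end{equation}

\begin{theorem}\label{thm:abstract}
Fix $r\ge0$. Suppose that for all $\eps,C>0$ there are $\delta_1,\dots,\delta_r\in(0,1)$ such that
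\begin{equation}\label{eq:contract}
\big|\PP_B[\bd\mid\bm]-g(\bd)\big|\le\eps\Big(g(\bd)+\sum_{k=1}^r\PP_{B^{\delta_k}}[\bd\mid\bm]\Big)
\end{equation}
for all large $B$ and all $|\bd|\le B^{C/\sqrt L}$. Then the total mass of $\PP_B$ tends to $1$, and the law of
\[\mathbf K=\left(\frac{\omega(m_i)-c_{i,i}L}{\sqrt L}\right)_{1\le i\le n}\]
converges weakly to the central normal distribution with covariance matrix $(c_{i,j})$.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:abstract}}
Fix $K\ge1$. For $\brho\in[0,K/\sqrt L]^n$ put $w(\bd)=\prod_i\rho_i^{\omega(d_i)}$ and
\[\Phi=\prod_i(1+\rho_i)^{\omega(m_i)}=\sum_{\bd\mid\bm}w(\bd),\qquad
G=G(\brho,B)=\prod_{p\le B}\sum_Sg_S(p)\prod_{i\in S}\rho_i.\]
Thus $G$ is the sum of $w(\bd)g(\bd)$ over the $\bd$ whose prime factors are at most $B$. Let $\Phi_C$ and $G_C$ be the parts of these two sums with $|\bd|\le B^{C/\sqrt L}$. The first lemma is in the spirit of the classical bounds for divisor functions in terms of small divisors \cite{Lan}. The difference is that here the loss tends to zero as $C$ grows.

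\begin{lemma}\label{lem:trunc}
There is a constant $C_0=C_0(K)>0$ such that, for all $C>0$ and all large $B$,
\[(1-C_0/C)\Phi\le\Phi_C\le\Phi,\qquad(1-C_0/C)G\le G_C\le G.\]
\end{lemma}
\begin{proof}
For a prime $p\mid m_i$, the terms of $\Phi$ with $p\mid d_i$ add up to $\Phi\rho_i/(1+\rho_i)$. Hence
\[\sum_{\bd\mid\bm}w(\bd)\log|\bd|\le\Phi\sum_i\rho_i\log m_i\le ncK\Phi\frac{\log B}{\sqrt L}.\]
In the same way, by \eqref{eq:g}, inserting $\log|\bd|$ into the sum $G$ gives at most
\[G\sum_{p\le B}\log p\sum_{S\neq\varnothing}\#S\cdot g_S(p)\prod_{i\in S}\rho_i\ll_K\frac G{\sqrt L}\sum_{p\le B}\frac{\log p}p\ll G\frac{\log B}{\sqrt L}.\]
All terms are non-negative, and the omitted ones have $\log|\bd|>C(\log B)/\sqrt L$.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $\E_B[\Phi]\sim G$ as $B\to\infty$, uniformly for $\brho\in[0,K/\sqrt L]^n$.
\end{lemma}
\begin{proof}
Let $Z(B)$ be the supremum of $\E_B[\Phi]/G$ over this range of $\brho$. It is bounded on bounded intervals, since $m_i\le B^c$ and $G\ge1$. If $B'\le B$, then the range of $\brho$ at $B'$ contains the range at $B$, and $G(\brho,B')\le G(\brho,B)$. Therefore $\E_{B'}[\Phi]\le Z(B')G(\brho,B)$. Multiplying \eqref{eq:contract} by $w(\bd)$ and summing, we find for large $B$ that
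\begin{equation}\label{eq:summed}
|\E_B[\Phi_C]-G_C|\le\eps G\Big(1+\sum_{k=1}^rZ(B^{\delta_k})\Big).
\end{equation}

First take $C=2C_0$ and $\eps=1/(4r+4)$. By Lemma \ref{lem:trunc} there is a $B_1$ such that
\[Z(B)\le3+\tfrac12\max_kZ(B^{\delta_k})\qquad(B\ge B_1),\]
where an empty maximum is $0$. Choose $\delta\in(0,1)$ exceeding every $\delta_k$. Induction on $j$ shows that $Z\le\max\{6,\sup_{[B_0,B_1]}Z\}$ on $[B_0,B_1^{\delta^{-j}}]$ for every $j$. So $Z$ is bounded.

For arbitrary $\eps$ and $C$, Lemma \ref{lem:trunc} and \eqref{eq:summed} now give $\E_B[\Phi]/G=1+O(\eps+1/C)$ for all large $B$, with an implied constant independent of $\eps$ and $C$.
\end{proof}

The case $\brho=\mathbf 0$ shows that the total mass tends to $1$. Now fix $\mathbf t\in[0,\infty)^n$ and take
\[\rho_i=e^{t_i/\sqrt L}-1=\frac{t_i}{\sqrt L}+\frac{t_i^2}{2L}+O(L^{-3/2}),\]
which is allowed if $K$ is large enough. The sets $S$ with at least three elements contribute $O(L^{-1/2})$ to $\log G$, so \eqref{eq:g} gives
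\[\log G=L\sum_ic_{i,i}\rho_i+L\sum_{i<j}c_{i,j}\rho_i\rho_j+o(1)=\sqrt L\sum_ic_{i,i}t_i+\frac12\sum_{i,j}c_{i,j}t_it_j+o(1).\]
By Lemma \ref{lem:mean} we obtain
\begin{equation}\label{eq:laplace}
\E_B\big[e^{\langle\mathbf t,\mathbf K\rangle}\big]\longrightarrow\exp\Big(\frac12\sum_{i,j}c_{i,j}t_it_j\Big)\qquad(\mathbf t\in[0,\infty)^n).
\end{equation}
The left side is log-convex in $\mathbf t$, so $(c_{i,j})$ is positive semi-definite. Let $\nu$ be the corresponding normal distribution and $\nu_B$ the law of $\mathbf K$.

It is known that convergence of Laplace transforms on an open set avoiding the origin suffices \cite{MRS}; we recall why. Let $\mathbf 1=(1,\dots,1)$. By \eqref{eq:laplace}, the Laplace transforms of the measures $e^{\langle\mathbf 1,\cdot\rangle}\nu_B$ converge to that of $e^{\langle\mathbf 1,\cdot\rangle}\nu$ in a neighbourhood of $\mathbf 0$. These measures therefore converge weakly, by the continuity theorem of Curtiss \cite{Cur} and the Cram\'er--Wold device. Integrating $fe^{-\langle\mathbf 1,\cdot\rangle}$ shows that $\int f\,d\nu_B\to\int f\,d\nu$ for continuous $f$ of compact support. The total masses also converge, so $\nu_B\to\nu$ weakly. \qed

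\section{Application to integral points}\label{sec:points}

We prove Theorem \ref{thm:main}. The proof allows the points of $\Omega_B$ to carry non-negative weights, used both in \eqref{eq:hyp} and in the conclusion, and we need this in \S\ref{sec:toric}. Let $\PP^*_B$ be the (weighted) counting measure on $\Omega_B$ divided by $M(B)$. Its total mass tends to $1$, by the case $Q=1$ of \eqref{eq:hyp}.

\subsection{Local densities}
Let $\cD=\bigcup_i\cD_i$. For $x\in\Omega_B\setminus\cD(\Z)$ let $m_i(x)$ be the product of the primes $p>A$ with $x\bmod p\in\cD_i(\F_p)$. Fix integral forms defining the closure of $D_i$ in $\mathbb P^d$. One of them is non-zero at $x$, and its value at a primitive representative of $x$ is divisible by $m_i(x)$ if $A$ is large. Hence
\begin{equation}\label{eq:size}
m_i(x)\le B^{O(1)}.
\end{equation}

If the entries of $\bd$ are square-free with no prime factor $p\le A$, then $\bd\mid\bm(x)$ is a condition $x\bmod Q\in\Upsilon_\bd$, where $Q=\operatorname{lcm}(d_1,\dots,d_n)\le|\bd|$. Put $g(\bd)=\mu(\Upsilon_\bd)$ for such $\bd$, and $g(\bd)=0$ otherwise. This function is multiplicative by the Chinese remainder theorem.

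Let $\mathcal Z\subset\cX$ be closed, with generic fibre a proper subset of $X$ having $k$ components of codimension one. The Lang--Weil estimates and the prime ideal theorem give
\[\frac{\#\mathcal Z(\F_p)}{\#\cX(\F_p)}\ll\frac1p,\qquad\sum_{A<p\le T}\frac{\#\mathcal Z(\F_p)}{\#\cX(\F_p)}=k\log\log T+O(1);\]
see \cite[Prop.~3.1]{ELS}. Taking $\mathcal Z=\bigcap_{i\in S}\cD_i$ proves \eqref{eq:g}.

\subsection{Removing the lower order terms}
We use Richardson extrapolation. Fix $\delta\in(0,1)$ and define
\[\gamma_k=\prod_{\substack{0\le l\le r\\ l\ne k}}\frac{\delta-l}{k-l}\quad(1\le k\le r),\qquad \gamma=\sum_{k=1}^r\gamma_k,\qquad \sigma_B=\PP^*_B-\sum_{k=1}^r\gamma_k\PP^*_{B^{\delta/k}}.\]
The factor $l=0$ shows that $\gamma_k\ll_r\delta$. The signed measure $\sigma_B$ has bounded total variation.

\begin{lemma}\label{lem:extrap}
For fixed $\delta$ and $C$ we have
\[\sigma_B[x\notin\cD(\Z),\ x\bmod Q\in\Upsilon]=(1-\gamma+o(1))\mu(\Upsilon),\]
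uniformly for $Q\le Q_0:=B^{C/\sqrt L}$ and $\Upsilon\subset\cX(\Z/Q\Z)$.
\end{lemma}
\begin{proof}
By Lagrange interpolation, $f(\delta)=\sum_k\gamma_kf(k)$ for every polynomial $f$ of degree at most $r$ with $f(0)=0$. Take
\[f(u)=\sum_{j=1}^ra_j(\xi)\Big(\frac u{\delta\log B}\Big)^j.\]
Then $f(\delta)$ and $f(k)$ are the lower order terms of \eqref{eq:hyp} at $B$ and at $B^{\delta/k}$. We may use \eqref{eq:hyp} at $B^{\delta/k}$ for all $Q\le Q_0$, on replacing $C$ by $Ck/\delta$. The lower order terms cancel, and summing over $\xi\in\Upsilon$ gives
\begin{equation}\label{eq:sigma}
\sigma_B[x\bmod Q\in\Upsilon]=(1-\gamma+o(1))\mu(\Upsilon).
\end{equation}

It remains to discard $\cD(\Z)$. We may assume that $\Upsilon\ne\varnothing$, so that $\mu(\Upsilon)\ge Q_0^{-\kappa}$ for a constant $\kappa\ge1$ depending only on $\cX$. Put $\Lambda=Q_0^{\kappa+1}$. For a prime $\ell\in(\Lambda,2\Lambda]$ apply \eqref{eq:sigma}, with a larger value of $C$, to the modulus $Q\ell$. This gives
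\[\sigma_B[x\bmod\ell\in\cD(\F_\ell),\ x\bmod Q\in\Upsilon]\ll1/\Lambda.\]
Now average over $\ell$. A point of $\cD(\Z)$ satisfies the first condition for every $\ell$. By \eqref{eq:size}, any other point satisfies it for $O(\log B)$ primes. Therefore
\[\sigma_B[x\in\cD(\Z),\ x\bmod Q\in\Upsilon]\ll(\log B)^2/\Lambda=o(Q_0^{-\kappa}).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\PP_B$ be the restriction of $\PP_B^*$ to the complement of $\cD(\Z)$. Lemma \ref{lem:extrap} with $\Upsilon=\Upsilon_\bd$ reads
\[\PP_B[\bd\mid\bm]-g(\bd)=(-\gamma+o(1))g(\bd)+\sum_{k=1}^r\gamma_k\PP_{B^{\delta/k}}[\bd\mid\bm].\]
Both sides vanish if $|\bd|$ has a prime factor $p\le A$. Choosing $\delta$ small in terms of $\eps$ gives \eqref{eq:contract}, so Theorem \ref{thm:abstract} applies. Its assertion on the total mass shows that $\cD(\Z)$ has probability $o(1)$. As $\omega_{\cD_i}(x)=\omega(m_i(x))+O(1)$, it only remains to divide the $i$th coordinate of $\mathbf K$ by $\sqrt{c_{i,i}}$. \qed

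\section{Examples}\label{sec:examples}

In both parts of Theorem \ref{thm:groups} there is an effective anticanonical divisor with support $X\setminus G$, and there is an ample divisor supported on $X\setminus G$. A large multiple of the first exceeds the second. Hence any projective height is $\ll H^{O(1)}$ on $G(\Q)$, as Theorem \ref{thm:main} requires.

\subsection{Toric varieties}\label{sec:toric}
Here we prove Theorem \ref{thm:groups}(1), writing $T$ for $G$. Let $\varrho$ be the Picard rank of $X$, and put $\cM=B(\log B)^{\varrho-1}$ and $\eps=L^{-1/4}$. Batyrev and Tschinkel \cite{BT} proved that $\#\Omega_B$ is asymptotic to a positive multiple of $\cM$ for one choice of metric. So $\#\Omega_B\asymp\cM$ for every choice. Following Salberger \cite{Sal}, we lift the points to a torsor. We then approximate the uniform measure on $\Omega_B$ by an average over boxes of lattice points.

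\subsubsection{The torsor}
Let $\Delta_\alpha$ be the irreducible components of $X\setminus T$, let $E_\alpha$ be the algebraic closure of $\Q$ in $\Q(\Delta_\alpha)$, and let $N_\alpha$ be the norm of $E_\alpha/\Q$. Put $E=\prod_\alpha E_\alpha$, $V=R_{E/\Q}\A^1$ and $P=R_{E/\Q}\mathbb G_m$. Cox's construction \cite{Cox} is Galois equivariant. It provides an exact sequence of tori
\[1\to S\to P\xrightarrow{\ \pi\ }T\to1,\]
where $S$ has character group $\operatorname{Pic}X_{\overline\Q}$, and it extends $\pi$ to an $S$-torsor $Y\to X$. Here $Y\subset V$ is open and $P$-invariant, and $V\setminus Y$ is geometrically a union of coordinate subspaces of codimension at least $2$. The pull-back of $\Delta_\alpha$ is the divisor of $N_\alpha$, and the character $N_\alpha|_S$ is the class of $\Delta_\alpha$.

The torus $S$ is flasque, so $H^1(\Q,S)$ is finite \cite{CTS}. Let $\tau$ run over a finite set of representatives for $T(\Q)/\pi(P(\Q))$. Choose $N$ such that these objects, the points $\tau$ and the metric all extend over $\Z[1/N]$, with smooth models. Since $S$ has finite class number \cite[Ch.~5]{PR}, we may also assume that its class group over $\Z[1/N]$ is trivial. Take $A\ge N$ and set
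\[\cO=\cO_E[1/N],\qquad\cP=\cY(\Z[1/N])\cap P(\Q)\subset\cO,\qquad\Gamma=S(\Z[1/N]).\]

For $p\nmid N$ the map $\cY(\Z_p)\to\cX(\Z_p)=X(\Q_p)$ is onto, by Lang's theorem and Hensel's lemma. So any $y\in P(\Q)$ can be moved into $\cY(\Z_p)$ by an element of $S(\Q_p)$. By our assumption on the class group, one element of $S(\Q)$ does this for all $p\nmid N$. It follows that the maps $y\mapsto\tau\pi(y)$ give a bijection
\[\bigsqcup_\tau\cP/\Gamma\longrightarrow T(\Q).\]

Let $\Q_N=\R\times\prod_{p\mid N}\Q_p$. For $g\in P(\Q_N)$ put $|g|_\alpha=\prod_{v\mid N\infty}|N_\alpha(g)|_v$ and $|g|=\prod_\alpha|g|_\alpha$. Let $s$ be the invariant anticanonical section, whose divisor is $\sum\Delta_\alpha$, and let $h=\prod_{v\mid N\infty}\|s\|_v^{-1}$, a function on $T(\Q_N)$. Then $h\gg1$. Moreover $1/h$ is integrable for Haar measure, its integral being the volume of the compact space $X(\Q_N)$. For $y\in\cP$ we have $|y|_\alpha\ge1$, and the product formula gives
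\[H(\tau\pi(y))=H_\tau(y),\qquad\text{where }H_\tau(g):=|g|\,h(\tau\pi(g)).\]
Let $dg$ be a Haar measure on $P(\Q_N)$, with volumes denoted by $\vol$, and put
\[\mathcal B_\tau=\{g\in P(\Q_N):H_\tau(g)\le e^2B,\ |g|_\alpha\ge e^{-1}\text{ for all }\alpha\}.\]

\begin{lemma}\label{lem:vol}
Give $\mathcal B_\tau/\Gamma$ the measure $|g|\,dg$. The part with $|\log(H_\tau(g)/B)|\le2\eta$ has measure $O(\eta\cM)$, uniformly for $0<\eta\le1$. The part with $\min_\alpha|g|_\alpha\le e^2B^\eps$ has measure $o(\cM)$.
\end{lemma}
\begin{proof}
Put $l_\alpha=\log|g|_\alpha$ and $l=\sum l_\alpha$. The classes of the $\Delta_\alpha$ span $(\operatorname{Pic}X)\otimes\Q$. By the unit theorem for tori \cite[Ch.~5]{PR}, the map $(l_\alpha)$ sends $S(\Q_N)/\Gamma$ with compact kernel onto a real vector space $W$ of dimension $\varrho$. A non-zero effective divisor has non-torsion class, so none of the forms $l_\alpha,l$ vanishes on $W$.

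We integrate first over the fibre $\tau\pi(g)=x$. This amounts to integrating $e^l$ over the part of a translate of $W$ where $l_\alpha\ge-1$ and $e^l\le e^2B/h(x)$. Each slice of this region on which $l$ is constant has volume $O((\log B)^{\varrho-1})$. So the whole fibre contributes $O(\cM/h(x))$, and its share of the first part is $O(\eta\cM/h(x))$. Integrating over $x$ proves the first claim.

For the second claim we may fix $x$, by dominated convergence, and assume that $|l_\alpha|\le\eps\log B+2$ for a given $\alpha$. If $l_\alpha$ and $l$ are linearly independent on $W$, the slices have volume $O(\eps(\log B)^{\varrho-1})$. Otherwise $l\ll_x\eps\log B$ and the fibre contributes at most $B^{o(1)}$.
\end{proof}

\subsubsection{Counting in boxes}
Fix a small $\eta>0$. Let $U\subset P(\Q_N)$ be the product of small balls around $1$ in the spaces $E_\alpha\otimes\R$ and of the groups $1+p^j(\cO_E\otimes\Z_p)$ for $p\mid N$, with $j$ large. The ratio $h(tx)/h(x)$ extends continuously to $T(\Q_N)\times X(\Q_N)$. By compactness we can therefore take $U$ so small that multiplication by an element of $U$ changes $\log H_\tau$ and each $\log|\cdot|_\alpha$ by at most $\eta$.

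\begin{lemma}\label{lem:box}
For $g\in\mathcal B_\tau$ we have $\#(\cO\cap Ug)\ll_U|g|$. If also $|g|_\alpha\ge B^\eps$ for all $\alpha$, then the following hold uniformly in $g$.
\begin{enumerate}
\item For large $B$ we have $\#(\cO\cap Ug)\ll\vol(U)|g|$, with a constant independent of $U$.
\item Each $\xi\in\cY(\Z/Q\Z)$ receives a proportion $(1+o(1))/\#\cY(\Z/Q\Z)$ of $\cP\cap Ug$, uniformly in $\xi$ and $Q\le B^{C/\sqrt L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $\cO^\times$ preserves $\cO$ and $\cP$ and permutes the classes $\xi$. By Dirichlet's unit theorem we may thus assume that $g$ comes from a fixed compact set by scaling its component in each $E_\alpha\otimes\R$ by $R_\alpha=|g|_\alpha^{1/[E_\alpha:\Q]}$. Then $\cO\cap Ug$ is a product over $\alpha$ of sets of the following kind: the points of a coset of a fractional ideal which lie in the $R_\alpha$-dilate of a convex body. The ideals are supported on $N$ and come from a finite list, and the bodies come from a compact family. This gives the first bound.

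Put $R=\min R_\alpha$ and $m=\dim V$. Under the additional assumption we have $Q\log B=R^{o(1)}$. The number of lattice points is then asymptotic to a fixed multiple of the additive volume of $Ug$, which proves (1). Moreover, each class to a modulus $q\le R$ coprime to $N$ receives a proportion $q^{-m}(1+O(q/R))$ of $\cO\cap Ug$.

Call a prime $p\nmid N$ \emph{bad} for $y$ if $y\bmod p\notin\cY(\F_p)$. This condition involves $O(p^{m-2})$ classes. Fix $w$. The proportion of $y\equiv\xi\bmod Q$ having no bad prime $p\le w$ is asymptotic to
\[Q^{-m}\prod_{p\le w,\ p\nmid NQ}\frac{\#\cY(\F_p)}{p^m}.\]
This is independent of $\xi$, and it is $\gg Q^{-m}$ uniformly in $w$. Those $y\equiv\xi$ with a bad prime in $(w,R^{1/2}]$ form a proportion $O(Q^{-m}/w)$.

For larger primes we ignore $\xi$ and argue as in Ekedahl's sieve \cite{Eke}. Put $F_\alpha(y)=\operatorname{disc}(y_\alpha)\prod_{\beta\ne\alpha}N_\beta(y)$, where $\operatorname{disc}$ is the discriminant of the characteristic polynomial. If $p$ is bad, then two geometric coordinates of $y\bmod p$ vanish. So $p$ divides both $N_\alpha(y)$ and $F_\alpha(y)$ for some $\alpha$. The zeros of the non-zero polynomial $F_\alpha$ form a proportion $O(1/R)$. Split the other points along lines in the direction $1\in E_\alpha$. There are $O(|g|/R_\alpha)$ lines. On each of them $F_\alpha$ is a non-zero constant, with $O(\log B)$ prime factors, while $N_\alpha$ is a polynomial whose leading coefficient is a unit outside $N$. Each line therefore has $O(R_\alpha R^{-1/2}\log B)$ points with such a prime $p>R^{1/2}$. The total proportion is $O(R^{-1/2}\log B)=o(Q^{-m})$. Letting $w\to\infty$ proves (2).
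\end{proof}

\subsubsection{Proof of Theorem \ref{thm:groups}(1)}
For a $\Gamma$-invariant set $\mathcal C\subset P(\Q_N)$ and a function $f\ge0$ on $\cP/\Gamma$, unfolding gives
\begin{equation}\label{eq:unfold}
\sum_{y\in\cP/\Gamma}f(y)\vol(U^{-1}y\cap\mathcal C)=\int_{\mathcal C/\Gamma}\ \sum_{y\in\cP\cap Ug}f(y)\,dg.
\end{equation}
Let $\mathcal C_\tau$ be the set of $g$ with $H_\tau(g)\le B$ and $\min_\alpha|g|_\alpha\ge B^\eps$. Give $x=\tau\pi(y)$ the weight
\[\chi_B(x)=\vol(U^{-1}y\cap\mathcal C_\tau)/\vol(U)\in[0,1].\]
By Lang's theorem all fibres of $\tau\pi:\cY(\Z/Q\Z)\to\cX(\Z/Q\Z)$ have the same size. Hence \eqref{eq:unfold} and Lemma \ref{lem:box}(2) show that these weights satisfy \eqref{eq:hyp} with $r=0$. By \S\ref{sec:points} they obey the Erd\H os--Kac law.

The function $\chi_B$ agrees with the indicator function of $\Omega_B$ except at points of two kinds. Those of the first kind have $H(x)\le eB$ and $\min|y|_\alpha\le eB^\eps$. Then $U^{-1}y$ lies in the second region of Lemma \ref{lem:vol}, so by \eqref{eq:unfold} and the first bound of Lemma \ref{lem:box} there are $o(\cM)$ of them. Those of the second kind have $|\log(H(x)/B)|\le\eta$ and $\min|y|_\alpha>eB^\eps$. Then $U^{-1}y$ lies in the first region and Lemma \ref{lem:box}(1) applies to all its elements, so there are $O(\eta\cM)$ of them.

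Since $\#\Omega_B\gg\cM$, the probability measure defined by $\chi_B$ is within $O(\eta)$ in total variation of the uniform measure on $\Omega_B$, for large $B$. Now let $\eta\to0$. \qed

\subsection{Vector groups}
We deduce Theorem \ref{thm:groups}(2) from Corollary \ref{cor:manin}. Here infinitely many characters can contribute to the lower order terms, and we never compute these. Let $G=\mathbb G_a^m$. Define $\Delta_\alpha$ and $E_\alpha$ as above, for $\alpha\in\mathcal A$, and write $-K_X=\sum\kappa_\alpha\Delta_\alpha$. The Picard rank is $\varrho=\#\mathcal A$. Write $H=\prod H_v$ using the invariant anticanonical section, and let $\widehat H_v(\mathbf a,s)$ be the Fourier transform of $H_v^{-s}$ on $\Q_v^m$.

We use the following results of Chambert-Loir and Tschinkel \cite{CLT}. There is an integer $N$ such that $H_p$ is invariant under $N\Z_p^m$ for every $p$, and the action extends to a smooth model over $\Z[1/N]$. There is also a $\delta>0$ such that the following hold in any strip $1-\delta\le\Re s\le\sigma_0$.
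\begin{enumerate}
\item The integrals of $|H_v^{-s}|$ are bounded uniformly in $v$.
\item For every $k$ we have $\widehat H_\infty(\mathbf a,s)\ll_k|s|^k(1+\|\mathbf a\|)^{-k}$.
\item Let $\mathbf b\in\Z^m$ be primitive or zero. Let $\mathcal A_0(\mathbf b)$ be the set of $\alpha$ such that $\langle\mathbf b,\cdot\rangle$ has no pole along $\Delta_\alpha$. For all but $O(\log(2+\|\mathbf b\|))$ primes $p$, and all integers $u$ prime to $p$,
\[\widehat H_p(u\mathbf b,s)=(1+O(p^{-1-\delta}))\prod_{\alpha\in\mathcal A_0(\mathbf b)}\zeta_{E_\alpha,p}\big(1+\kappa_\alpha(s-1)\big).\]
\end{enumerate}
By continuity, (3) extends to all $u\in\Z_p^\times$.

Let $Z_\xi(s)=\sum H(x)^{-s}$, summed over $x\in\Q^m$ with $x\equiv\xi\bmod Q$. For $p\mid Q$ the congruence is invariant under $p\Z_p^m$. When $\Re s$ is large, Poisson summation as in \cite[\S5]{CLT} therefore expresses $Z_\xi(s)$ as a sum of Euler products indexed by $\mathbf a\in(NQ)^{-1}\Z^m$. Their factors are $\widehat H_v(\mathbf a,s)$, except that for $p\mid Q$ the integral is restricted to the class $\xi$.

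Estimate (3) covers all but $O(\log(2Q(1+\|\mathbf a\|)))$ of the factors, and by (1) each of the others is bounded. Dedekind zeta functions grow polynomially in vertical strips. Hence $(s-1)^\varrho$ times the product over the finite places is holomorphic and $\ll(2Q|s|(1+\|\mathbf a\|))^{O(1)}$. Summing over $\mathbf a$ by means of (2) shows that $(s-1)^\varrho Z_\xi(s)$ is holomorphic and $O((Q|s|)^M)$ in the strip, for some $M$.

Bound the indicator function of $[0,1]$ above and below by smooth functions which differ from it only within $B^{-2\eta}$ of $1$. Their Mellin transforms are $O_k(B^{2k\eta}|s|^{-k})$, and are $1/s+O(B^{-2\eta})$ near $s=1$. For small $\eta$, moving the contour to $\Re s=1-\delta$ gives
\[\#\{x\in\Omega_B:x\equiv\xi\bmod Q\}=BP_\xi(\log B)+O(Q^MB^{1-\eta}),\qquad\deg P_\xi\le\varrho-1.\]
A non-zero linear form has a pole on $X$, so only $\mathbf a=\mathbf 0$ contributes to the coefficient of degree $\varrho-1$, which is positive. For large $p$ the measure $H_p^{-1}dx$ gives every residue class of $\cX(\Z_p)$ the same mass $p^{-m}$. Hence this coefficient is $c_0/\#\cX(\Z/Q\Z)$ with $c_0>0$ fixed, and Corollary \ref{cor:manin} applies. \qed

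\subsection{Sets of integers}
We prove Theorem \ref{thm:sharp}, using the divisor $0\in\A^1$.

For (1), put $B_j=2^{2^j}$, $L_j=\log\log B_j$ and $Q_j=B_{j+1}^{C/\sqrt{L_{j+1}}}$. For large $j$ let $q_j$ be a product of $k_j=\lfloor\sqrt{L_j}/(20C)\rfloor$ distinct primes from $(Q_j,2Q_j]$, so that $q_j=B_j^{1/10+o(1)}$. Let $\Omega$ consist of the multiples of $q_j$ in $(B_{j-1},B_j]$, for all large $j$.

If $B_{j-1}<B\le B_j$, then $\#\Omega_B\ge B_{j-1}^{9/10-o(1)}$. Apart from at most $B_{j-1}^{1/2}$ elements, $\Omega_B$ is the union of two arithmetic progressions. Their differences $q_{j-1}$ and $q_j$ are coprime to every $Q\le B^{C/\sqrt L}$. This gives the stated distribution, with error $B_{j-1}^{-2/5+o(1)}\ll B^{-1/6}$. On the other hand, $\omega(q_jm)=k_j+\omega(m)$ for almost all $m\le B_j/q_j$. By \cite{EK}, the limit law along $B=B_j$ is normal with mean $1/(20C)\neq0$.

For (2), fix a large $k$ and delete from $\N$ the multiples $m$ of $2^k$ with $\omega(m)>\log\log m$. A class to an odd modulus $Q$ retains between $(1-2^{-k})B/Q+O(1)$ and $B/Q+O(1)$ elements up to $B$. But by \cite{EK}, the proportion of $\Omega_B$ with $\omega(m)>L$ tends to $(1-2^{-k})/(2-2^{-k})\neq1/2$. \qed

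\subsection{A pair of Pell inequalities}
We prove Theorem \ref{thm:pell}. Using Pell equations to force one variable to be much smaller than another is an idea from work on Hilbert's tenth problem \cite{Rob}. Exact equations would destroy equidistribution, so we work with inequalities.

\subsubsection{The variety}
Write $q_t(x,y)=txy-x^2-y^2$. In the variables $\mathbf x=(z,x,y,x',y',u)$ put $q=q_{z^4}(x,y)$, $q'=q_{2z^4}(x',y')$ and
\[(F_1,\dots,F_9)=(z,\ q,\ z^5-q,\ q',\ z^5-q',\ y-x,\ y'-x',\ y'-z^2y,\ 5z^2y-y').\]
With further variables $v$ and $\mathbf w_1,\dots,\mathbf w_9\in\A^6$, define $\cX$ by
\[F_i(\mathbf x)-\|\mathbf w_i\|^2=e_i\quad(1\le i\le9),\qquad v=(2u+1)z^{57}y^8,\]
where $\|\mathbf w\|^2$ is the sum of the squares of the entries. By generic smoothness we can choose positive integers $e_i$, with $e_1$ large, such that the Jacobian has full rank on $X$. The same then holds modulo all primes $p>A$, for some $A$. Let $D$ be the divisor $z=0$. The projection to $\mathbf x$ is flat, and its fibres are products of geometrically integral quadrics. So $X$ and $D$ are geometrically integral.

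At an integral point all the $F_i$ are positive. From $F_8,F_9>0$ we get $y,y'>0$, and then $q,q'>0$ gives $x,x'>0$. The $F_i$ are bounded by constant multiples of
\begin{equation}\label{eq:sizes}
z,\ z^5,\ z^5,\ z^5,\ z^5,\ y,\ z^2y,\ z^2y,\ z^2y
\end{equation}
respectively, and the height of the point is $|v|$. Let $\mathcal S$ be the set of $\mathbf x\in\Z^6$ with $F_i\ge e_i$ for all $i$ and $|v|\le B$. On $\mathcal S$ define
\[W(\mathbf x)=\prod_i(F_i-e_i)^2\ll z^{54}y^8.\]
In this subsection $\cM=B(\log B)^{3/2}$.

\subsubsection{Parametrisation}
The map $\theta_t(x,y)=(y,ty-x)$ preserves $q_t$. Let $\lambda_t=t+O(1/t)$ be the larger root of $\lambda^2-t\lambda+1$.

\begin{lemma}\label{lem:descent}
Let $z$ be large and $t\in\{z^4,2z^4\}$. Every integer solution of $0<x<y$ and $0<q_t(x,y)<z^5$ is uniquely of the form $\theta_t^k(a,b)$ with $k\ge0$, $a,b\ge1$ and $ab\le3z$. For any such $k,a,b$, the second entry of $\theta_t^k(a,b)$ is $b\lambda_t^k(1+O(z^{-3}))$.
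\end{lemma}
\begin{proof}
As long as $y>tx/2$, replace $(x,y)$ by $\theta_t^{-1}(x,y)=(tx-y,x)$. The entries stay positive, since $tx-y=(q_t+x^2)/y$, and the second entry decreases. We stop at a pair $(a,b)$ with $b\le ta/2$ and $a\le tb/2$. Then $a^2+b^2\le(t/2+1)ab$, so $z^5>q_t(a,b)\ge z^4ab/3$.

The second entry of $\theta_t^k(a,b)$ is $bU_k-aU_{k-1}$, where $U_k=(\lambda_t^{k+1}-\lambda_t^{-k-1})/(\lambda_t-\lambda_t^{-1})$. This gives the estimate. In particular that entry exceeds $3z$ when $k\ge1$, which gives uniqueness.
\end{proof}

Each $\mathbf x\in\mathcal S$ thus corresponds to one tuple $(k,k',z,a,b,a',b',u)$. With $\lambda=\lambda_{z^4}$ and $\lambda'=\lambda_{2z^4}$, it satisfies
\begin{equation}\label{eq:adm}
ab\ll z,\qquad a'b'\ll z,\qquad b'\lambda'^{k'}\asymp z^2b\lambda^k,\qquad|2u+1|z^{57}(b\lambda^k)^8\ll B.
\end{equation}
Call an integer tuple with $k,k'\ge0$, $z\ge e_1$ and $a,b,a',b'\ge1$ \emph{admissible} if it satisfies \eqref{eq:adm}, for some fixed choice of implied constants. Its \emph{mass} is $z^{54}(b\lambda^k)^8$. Call it \emph{thin} if one of $z,a,b,a',b',|u|$ is at most $R=(\log B)^3$.

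\begin{lemma}\label{lem:mass}
\hfill
\begin{enumerate}
\item Admissible tuples have $k,k'\ll\log B/\log z$ and $\log z\ll\sqrt{\log B}$.
\item Those with a given $z$ have total mass $O(B(\log B)/z)$.
\item The thin ones have total mass $o(\cM)$.
\item We have $\sum_{\mathbf x\in\mathcal S}W(\mathbf x)\asymp\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bounds for $k$ and $k'$ follow from \eqref{eq:adm}. So do the inequalities $z\ll\lambda'^{k'}/\lambda^k\ll z^3$. But
\[\log(\lambda'^{k'}/\lambda^k)=4(k'-k)\log z+O(k+k'),\]
and the interval $[1,3]$ is at distance $1$ from $4\Z$. Hence $\log z\ll k+k'+1\ll\log B/\log z$.

(2) Given $z$ and $Y$, there are $O(z)$ triples $(k,a,b)$ with $ab\ll z$ and $Y\le b\lambda^k<2Y$. Indeed, there are $O(1)$ choices of $k$, and each confines $b$ to a dyadic interval. The same holds for $(k',a',b')$. Once both triples are given, the sum of the masses over $u$ is $O(B/z^3)$. So the tuples with $z$ and one of the two triples given have total mass $O(B/z^2)$. There are $O(\log B)$ dyadic values of $Y$, and (2) follows.

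(3) By (2), the range $z\le R$ contributes $O(B\log B\log R)$. There are $O(z\log R)$ pairs with $ab\ll z$ and $\min(a,b)\le R$. These contribute
\[\ll\sum_z\frac B{z^2}\cdot z\log R\cdot\frac{\log B}{\log z}\ll BL^2\log B,\]
and the same holds for $(a',b')$. For given $z$ and $Y$, the tuples with $|u|\le R$ have mass $\ll z^{-1}\min\{Rz^{57}Y^8,B\}$. Summing over dyadic $Y$ with $z^{57}Y^8\ll B$, and then over $z$, gives $O(BL\sqrt{\log B})$.

(4) The upper bound follows from (1) and (2). For the lower bound, fix a small $c>0$ and choose
\[c\sqrt{\log B}\le\log z\le2c\sqrt{\log B},\qquad b,b'\in[z^{1/3},z^{2/3}],\qquad ab,\,a'b'\in[z/10,z/5].\]
Determine $k=k'$ by $2z^2\le2^kb'/b<4z^2$. Then $1\le k\ll\log z$, so Lemma \ref{lem:descent} gives $y'/y\sim2^kb'/b$, $x=o(y)$ and $x'=o(y')$. Also $q,q'\in[z^5/11,2z^5/5]$. Thus each $F_i$ has the order of magnitude in \eqref{eq:sizes}. Since $\log y\ll(\log z)^2$, we have $z^{57}y^8\le B^{1/2}$ if $c$ is small. Summing $W$ over $u$, $a$ and $a'$ gives $\gg B/(zbb')$. The sum of this over $b,b',z$ is $\gg B\sum_z(\log z)^2/z\gg\cM$.
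\end{proof}

\begin{lemma}\label{lem:equi}
For every continuous function $\varphi$ on $\widehat\Z^6$ we have
\[\sum_{\mathbf x\in\mathcal S}W(\mathbf x)\varphi(\mathbf x)=\Big(\int\varphi+o(1)\Big)\sum_{\mathbf x\in\mathcal S}W(\mathbf x).\]
\end{lemma}
\begin{proof}
We may assume that $\varphi$ has a period $h$ and mean zero. Fix $k,k'\ll\log B$. The map $(z,a,b,a',b',u)\mapsto\mathbf x$ is an automorphism of $\A^6_\Z$. So in these coordinates $\varphi$ still has period $h$ and mean zero. Regard $W$ as a function of the same coordinates, equal to zero unless the tuple corresponds to a point of $\mathcal S$. It is a polynomial of degree $O(\log B)$, cut off by $O(1)$ polynomial inequalities of degree $O(\log B)$. Hence it has $O(\log B)$ monotone pieces on each line parallel to an axis.

By Lemma \ref{lem:mass}(3) we may ignore thin tuples. Partition the integers of absolute value greater than $R$ into intervals, the interval containing $m$ having length $\asymp|m|/\log B$. Let $I$ be a product of six such intervals which meets the support of $W$. Its sides have length $\gg(\log B)^2$. So the absolute differences of $W$ at adjacent points of $I$ add up to $O(\#I\max_IW/\log B)$. Cutting $I$ into cubes of side $h$, with a proportion $O((\log B)^{-2})$ left over, gives
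\[\sum_IW\varphi\ll_\varphi\frac{\#I\max_IW}{\log B}.\]
The six coordinates, and also $\lambda^k$ and $\lambda'^{k'}$, vary by bounded factors on $I$. So every point of $I$ is admissible, with larger constants in \eqref{eq:adm}, and has mass $\gg\max_IW$. By Lemma \ref{lem:mass}, the sum over all $I,k,k'$ is $O(\cM/\log B)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:pell}}
Fix $Q$ and $\mathbf c\in(\Z/Q\Z)^6$. The circle method gives the classical formula
\[\#\{\mathbf w\in\Z^6:\mathbf w\equiv\mathbf c\bmod Q,\ \|\mathbf w\|^2=m\}=\tfrac12\pi^3\mathfrak S_{\mathbf c}(m)m^2+o(m^2)\qquad(m\to\infty);\]
see \cite{Mal}. Here $\mathfrak S_{\mathbf c}(m)$ is the product of the $p$-adic densities of solutions. The singular series converges uniformly in $m$, so $\mathfrak S_{\mathbf c}$ is continuous on $\widehat\Z$. For $Q=1$ it is bounded away from zero.

Let $\xi\in\cX(\Z/Q\Z)$ have $\mathbf x$-component $\xi_0$ and $\mathbf w_i$-components $\mathbf c_i$. The number of integral points above $\mathbf x\in\mathcal S$ is always $O(z^{54}y^8)$. If the tuple of $\mathbf x$ is not thin, then all the quantities \eqref{eq:sizes} are $\gg R$, so applying the formula nine times leaves an error $o(z^{54}y^8)$. Lemmas \ref{lem:mass} and \ref{lem:equi} now show that the number of points of $\Omega_B$ in the class $\xi$ is
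\[\Big(\frac{\pi^3}2\Big)^9\Bigg(\int_{\substack{\mathbf x\in\widehat\Z^6\\ \mathbf x\equiv\xi_0\bmod Q}}\prod_{i=1}^9\mathfrak S_{\mathbf c_i}(F_i(\mathbf x)-e_i)\,d\mathbf x+o(1)\Bigg)\sum_{\mathbf x\in\mathcal S}W(\mathbf x).\]
Taking $Q=1$ proves (1). The integral is the product of the $p$-adic densities of the full system in the class $\xi$. Its factors at $p\nmid Q$ do not involve $\xi$. By Hensel's lemma, the factor at $p\mid Q$ is $p^{-\dim X}$. This proves (2).

By Lemma \ref{lem:mass}, we have $\log z\ll\sqrt{\log B}$ on $\Omega_B$, and each value of $z$ has probability $O(1/(z\sqrt{\log B}))$. It follows that $(\log\log z)/L\to1/2$ in probability, and that $z$ lies in any given set of density zero with probability $o(1)$. The Hardy--Ramanujan theorem then gives $\omega(z)/L\to1/2$ in probability. Since $\omega_\cD=\omega(z)+O(1)$, this is (3). \qed

\subsection{The cubic surface}
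It remains to prove Theorem \ref{thm:cubic}. The minimal desingularisation $X$ of $x_1x_2x_3=x_0^3$ is a toric surface, whose torus is given by $x_0\ne0$. The three singularities have type $A_2$, so the resolution is crepant and $\max|x_i|$ is an anticanonical height on $X$. Its metric at infinity is only continuous, but \S\ref{sec:toric} uses nothing more.

Let $D_i$ be the reduced pull-back of $x_i=0$, so that $\omega(x_i)=\omega_{\cD_i}(x)+O(1)$. The boundary of $X$ consists of nine curves, and $x_0$ vanishes simply on each. The orders of vanishing of $(x_1,x_2,x_3)$ along them are the three permutations of $(3,0,0)$ and the six permutations of $(2,1,0)$. In agreement with \cite[\S4.4]{ELS}, this gives
\[c_{0,0}=9,\qquad c_{0,i}=c_{i,i}=5,\qquad c_{i,j}=2\qquad(1\le i,j\le3,\ i\ne j).\]
The result now follows from \S\ref{sec:toric}. \qed

\begin{remark}
The covariance matrix is described as singular in \cite[\S4.4]{ELS}, but its determinant is $6/125$. The relation noted there between the reduced hyperplane sections holds on the singular surface, and does not hold between the divisors $D_i$ on $X$.
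\end{remark}

\end{document}
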